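\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal decay of scalar curvature]{The optimal decay rate of scalar curvature on uniformly contractible manifolds}
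\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xie and Yu showed that scalar curvature decays at a uniform rate on a uniformly contractible manifold with bounded geometry and finite asymptotic dimension. We remove the last two hypotheses and determine the optimal rate. In dimension $n\geq3$ it is governed by the $(n-2)$-fold iterate of the contractibility radius, and we construct metrics on $\R^n$ that attain it at all large scales. We also answer their question on nets of points with small scalar curvature, in a stronger form. The upper bound uses OpenAI's codimension-two width theorem for complete manifolds, which we localize by means of complete graphs of prescribed mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

On many open manifolds, a complete metric of positive scalar curvature must have small scalar curvature somewhere, and one may ask how far one has to travel to find such a point. Gromov \cite{Gro18} obtained a quadratic rate of decay on $T^{n-2}\times\R^2$, and Zeidler \cite{Zei} obtained one in the presence of a codimension-two index obstruction. Wang, Xie and Yu \cite[Theorem 1.1]{WXY} treated uniformly contractible manifolds with bounded geometry and asymptotic dimension at most $m$. They showed that the scalar curvature $k$ satisfies
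\begin{equation}\label{eq:WXY}
\inf_{B(x_0,s)}k\leq \frac1{F(s)}
\end{equation}
for all $x_0$ and $s$, where $F(s)\to\infty$. Their function $F$ is built from the diameter control of the asymptotic dimension and from $m$ iterates of the contractibility radius.

In this article we prove \eqref{eq:WXY} for all complete uniformly contractible manifolds and find the optimal $F$. A \emph{radius function} is a non-decreasing function $\fR\colon(0,\infty)\to(0,\infty)$ with $\fR(t)\geq t$. Given such a function, put
\begin{equation}\label{eq:rho}
\rho_0(r)=r,\qquad \rho_{j+1}(r)=\fR(\rho_j(r))+r .
\end{equation}

\begin{theorem}\label{thm:main}
For each $n\geq3$ there is a constant $C_n$ with the following property. Let $X$ be a complete Riemannian $n$-manifold that is uniformly contractible with contractibility radius $\fR$. Then for all $x_0\in X$ and $r>0$,
\[
\inf_{B(x_0,\,\rho_{n-2}(r))}k\leq\frac{C_n}{r^2}.
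\]
In particular, \eqref{eq:WXY} holds with $F(s)=C_n^{-1}\sup\{r^2:\rho_{n-2}(r)\leq s\}$, where $\sup\emptyset=0$. This function depends only on $n$ and $\fR$.
\end{theorem}

Throughout, $X$ is smooth, connected and without boundary. We write $B(x,t)$ for an open ball and $N_t(A)$ for the open $t$-neighborhood of a set $A$. Uniform contractibility with contractibility radius $\fR$ means that every inclusion $B(x,t)\to B(x,\fR(t))$ is null-homotopic. Asymptotic dimension at most $m$ with diameter control $\fD$ means that for each $t>0$ there is a cover by sets of diameter at most $\fD(t)$ such that no $t$-ball meets more than $m+1$ of them. A complete uniformly contractible $n$-manifold has asymptotic dimension at least $n$, cf.\ \cite{Gro83}, so Theorem \ref{thm:main} contains the theorem of Wang, Xie and Yu for $n\geq3$. For $n=2$, the second variation formula along a ray already gives $\inf_{B(x_0,r)}k\leq2\pi^2/r^2$.

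Gromov conjectured that uniformly contractible manifolds of bounded geometry do not have uniformly positive scalar curvature. Yu proved this under finite asymptotic dimension \cite{Yu98} and under coarse embeddability into Hilbert space \cite{Yu00}. Related quantitative results are in \cite{WXYZ}. Recently OpenAI \cite{OAI1,OAI2,OAI3} proved that a complete manifold with uniformly positive scalar curvature has bounded Urysohn width in codimension two (Theorem \ref{thm:width} below). By an argument of Gromov \cite{Gro83}, this implies $\inf_Xk\leq0$ in the setting of Theorem \ref{thm:main}. However, the width theorem assumes a curvature bound on the whole manifold, so it does not apply to a ball and does not give a rate of decay.

The examples in \cite[Proposition 1.2]{WXY} show that the decay can be arbitrarily slow. They are three-dimensional warped products multiplied by Euclidean spaces, and their rate corresponds to a single application of $\fR$. Our next theorem shows that all $n-2$ iterates are needed, even under the hypotheses of \cite{WXY}.

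\begin{theorem}\label{thm:sharp}
For each $n\geq3$ there is $\Lambda=\Lambda_n\geq1$ with the following property. For every radius function $\fR$ there are a complete Riemannian metric on $\R^n$ and a point $x_0$ such that:
\begin{enumerate}[$(a)$]
\item the metric is uniformly contractible with contractibility radius $\Lambda\fR(\Lambda t)$;
\item its sectional curvatures lie in $[-\Lambda,\Lambda]$, its injectivity radius is at least $1/\Lambda$, and it has asymptotic dimension at most $n+1$ with diameter control $\Lambda t$;
\item its scalar curvature is positive, and for all $r\geq1$,
\[
\inf_{B(x_0,\,\rho_{n-2}(r))}k\geq\frac1{\Lambda r^2}.
\]
\end{enumerate}
\end{theorem}

For arbitrary $\fR$, the two theorems thus match up to constants and the replacement of $\fR(t)$ by $\Lambda\fR(\Lambda t)$, which is the effect of a bi-Lipschitz change of metric. Under a mild regularity condition, this replacement is unnecessary. Let $\fR^j$ denote the $j$-fold iterate of $\fR$.

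\begin{corollary}\label{cor:regular}
For each $n\geq3$ there is $C_n'$ such that the following holds whenever $\fR$ is a radius function and $\fR(t)/t$ is non-decreasing. Every complete $n$-manifold with contractibility radius $\fR$ satisfies
\[
\inf_{B(x_0,\,\fR^{n-2}(r))}k\leq \frac{C_n'}{r^2}
\]
for all $x_0$ and $r>0$. For some complete metric on $\R^n$ with contractibility radius $\fR$ and some $x_0$, this infimum is at least $1/(C_n'r^2)$ for all large $r$.
\end{corollary}

For instance, on balls of large radius $s$ the optimal bound is, up to a dimensional factor,
\[
\frac{\lambda^{2(n-2)}}{s^{2}}\quad\text{if }\fR(t)=\lambda t,
\qquad\text{and}\qquad
s^{-2/p^{\,n-2}}\quad\text{if }\fR(t)=\max\{t,t^p\},\ p\geq1 .
\]
The first bound applies to manifolds that are bi-Lipschitz equivalent to a CAT(0) space with distortion $\lambda$. So the constant in \cite[Theorem 3.8]{WXY} can be taken to depend only on $n$ and $\lambda$. We do not determine the best dimensional constants.

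A subset $L\subset X$ is a \emph{$\rho$-net} if $N_\rho(L)=X$. Wang, Xie and Yu asked whether, on a uniformly contractible manifold with bounded geometry, the set $\{k<\varepsilon\}$ is a net for every $\varepsilon>0$ \cite[Question 1.4]{WXY}. Theorem \ref{thm:main} shows that it is, even without bounded geometry. In fact, the net can be chosen to be connected at a scale that does not depend on $\fR$. Call a set \emph{$r$-connected} if any two of its points are joined by a finite chain in the set with steps of length less than $r$.

\begin{theorem}\label{thm:net}
In the setting of Theorem \ref{thm:main}, for every $r>0$ the set $\{k\leq C_n/r^2\}$ contains an $r$-connected $\rho_{n-2}(r)$-net of $X$.
\end{theorem}

The upper bounds are proved in two steps. The first is a local form of the width theorem, which does not involve contractibility. We write $-4\Delta+k\geq\sigma$ on an open set $V$ if
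\[
\int\big(4|\nabla\psi|^2+k\psi^2\big)\geq\sigma\int\psi^2\qquad\text{for all }\psi\in C_c^\infty(V).
\]
This holds in particular if $k\geq\sigma$ on $V$. The \emph{multiplicity} of a family of sets is the largest number of its members that have a common point.

\begin{theorem}\label{thm:local}
For each $n\geq3$ there is $d_n>0$ with the following property. Let $A$ be a compact subset of a complete Riemannian $n$-manifold, and suppose that $-4\Delta+k\geq2$ on $N_{21}(A)$. Then $A$ is covered by finitely many open sets of diameter less than $d_n$, with multiplicity at most $n-1$.
\end{theorem}

We prove this by making a neighborhood of $A$ complete and then applying Theorem \ref{thm:width}. That theorem is taken from the preprints \cite{OAI2,OAI3} and is not reproved here. All our upper bounds depend on it, while Theorem \ref{thm:sharp} does not. The complete metric is that of a graph which blows up at the boundary of its domain. Such graphs go back to the work of Schoen and Yau on Jang's equation \cite{SY}, see also \cite{Eic}, and the prescribed mean curvature is that of Gromov's $\mu$-bubbles \cite{Gro19}. Weighted graph deformations on closed auxiliary manifolds are used in \cite{OAI1,OAI2} to stretch distances by finite amounts. In our equation a penalty term bounds the height from below. This yields completeness in every dimension, with no regularity theory for the boundary of the domain.

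The second step is a covering theorem of Lebesgue type. A cover of multiplicity $n-1$ cuts the fundamental cycle into chains of dimensions $2,\dots,n$. We fill these in order of increasing dimension, using $\fR$ once in each of the degrees $2,\dots,n-1$. The argument is modeled on the filling arguments of Gromov \cite{Gro83,Gro20} and Chodosh--Li \cite{CL}.

Section \ref{sec:prelim} recalls the width theorem and the curvature identities for graphs. Section \ref{sec:local} contains the proof of Theorem \ref{thm:local}, and Section \ref{sec:decay} the proofs of Theorems \ref{thm:main} and \ref{thm:net}. The examples and Corollary \ref{cor:regular} are in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

This section collects the known results that we need.

\subsection{Weighted scalar curvature and Urysohn width}

For a Riemannian metric $g$ and a smooth function $\phi$, set
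\[
k(g,\phi)=k_g-2\Delta\phi-|\nabla\phi|^2,\qquad \Ric_\phi=\Ric-\Hess\phi .
\]
We also write $\dv_\phi Y=\dv Y+Y(\phi)$ and $\Delta_\phi=\dv_\phi\nabla$. If $v=e^{\phi/2}$, then $-4\Delta v+k_gv=k(g,\phi)v$. For compactly supported $\psi$, integration by parts gives
\begin{equation}\label{eq:form}
\int\big(4|\nabla\psi|^2+k_g\psi^2\big)=\int\big(|2\nabla\psi-\psi\nabla\phi|^2+k(g,\phi)\psi^2\big).
\end{equation}

The following is \cite[Theorem 1.1]{OAI2} for $n\geq4$, which builds on \cite{OAI1}, and the main theorem of \cite{OAI3} for $n=3$.

\begin{theorem}[OpenAI]\label{thm:width}
For each $n\geq3$ there is $w_n<\infty$ with the following property. Every complete connected Riemannian $n$-manifold without boundary on which $-4\Delta+k\geq1$ admits a continuous map to a simplicial complex of dimension at most $n-2$ such that every fiber has diameter at most $w_n$.
\end{theorem}

\subsection{Curvature of graphs}

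Let $u$ and $\phi$ be smooth functions on a Riemannian manifold $(M,g)$. Put
\[
W=\sqrt{1+|\nabla u|^2},\qquad Z=\frac{\nabla u}{W},\qquad h=h[u]=\dv_\phi Z,\qquad \omega=-\log W .
\]
The graph of $u$ in $M\times\R$ has induced metric $\hat g=g+du^2$ and second fundamental form $\II$. Operators with a hat, and the norms of $\II$ and of hatted gradients, refer to $\hat g$. The next lemma is a weighted version of the Schoen--Yau identity \cite{SY}; compare \cite[Section 3]{OAI2}.

\begin{lemma}\label{lem:graph}
We have
\begin{gather}
\hat\Delta_\phi u=h/W,\qquad |\hat\nabla u|=|Z|,\label{eq:height}\\
\hat\Delta_\phi\omega+|\hat\nabla\omega|^2+|\II|^2+\Ric_\phi(Z,Z)+Z(h)=0,\label{eq:jacobi}\\
k(\hat g,\phi+\omega)=k(g,\phi)+h^2+2Z(h)+|\II|^2+|\hat\nabla\omega|^2.\label{eq:SY}
\end{gather}
\end{lemma}

\begin{proof}
Let $z$ be the vertical coordinate, and extend $\phi$ and $h$ independently of $z$. The graph has unit normal $\nu=Z-W^{-1}\partial_z$ and mean curvature $H=\dv Z$, so $h=H+\nu(\phi)$. A function $f$ on $M\times\R$ satisfies
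\begin{equation}\label{eq:restrict}
\hat\Delta f=\Delta f-\Hess f(\nu,\nu)-H\nu(f)
\end{equation}
on the graph. We obtain \eqref{eq:height} by taking $f=z$ and noting that $\langle\hat\nabla\phi,\hat\nabla z\rangle=\nu(\phi)/W$ and $|\hat\nabla z|^2=1-W^{-2}$.

A normal variation with speed $f$ changes $H+\nu(\phi)$ at the rate
\[
-\hat\Delta_\phi f-\big(|\II|^2+\Ric_\phi(Z,Z)\big)f.
\]
Vertical translations preserve $H+\nu(\phi)$. Moreover $-\partial_z=W^{-1}\nu+T$, where $T$ is tangent to the graph and $T(h)=-W^{-1}Z(h)$. Therefore
\[
\hat\Delta_\phi W^{-1}+\big(|\II|^2+\Ric_\phi(Z,Z)+Z(h)\big)W^{-1}=0,
\]
which is \eqref{eq:jacobi}. The Gauss equation and \eqref{eq:restrict} with $f=\phi$ give
\[
k(\hat g,\phi)=k(g,\phi)-2\Ric_\phi(Z,Z)+h^2-|\II|^2 .
\]
Since $k(\hat g,\phi+\omega)=k(\hat g,\phi)-2\hat\Delta_\phi\omega-|\hat\nabla\omega|^2$, equation \eqref{eq:SY} follows from \eqref{eq:jacobi}.
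\end{proof}

\section{Localization of the width theorem}\label{sec:local}

In this section we make a neighborhood of a compact set complete, at a bounded cost in weighted scalar curvature, and we deduce Theorem \ref{thm:local}.

\subsection{Complete graphs of prescribed mean curvature}

\begin{proposition}\label{prop:complete}
Let $A$ be a nonempty compact subset of a complete Riemannian manifold $(X,g)$, and let $\phi$ be smooth near the closure of $N_{20}(A)$. Then there are an open set $\Omega$ with $A\subset\Omega\subset N_{20}(A)$, a complete metric $\hat g\geq g$ on $\Omega$, and $\hat\phi\in C^\infty(\Omega)$ such that
\[
k(\hat g,\hat\phi)\geq k(g,\phi)-1\qquad\text{on }\Omega .
\]
\end{proposition}

\begin{proof}
Double a compact smooth domain that contains $\overline{N_{20}(A)}$ in its interior, and extend $g$ and $\phi$ from a neighborhood of $\overline{N_{20}(A)}$. This gives a closed manifold $M$ in which the sets $N_t(A)$, $t\leq20$, are unchanged. We work on $M$.

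\smallskip\noindent\emph{Step 1: barriers and the equation.}
Fix $\delta\in(0,1)$ smaller than the injectivity radius of $M$. For $p\in M$, the function $v=(\delta^2-d(p,\cdot)^2)^{1/2}$ on $B(p,\delta)$ satisfies
\[
h[v]=-\frac1{2\delta}\Delta_\phi\, d(p,\cdot)^2.
\]
Hence there is $\mu_0\geq2$, independent of $p$, with $|h[v]|\leq\mu_0-2$.

Let $u\in C^\infty(M)$. Since $v$ has infinite slope at the boundary, $u-v$ attains its minimum over the closed ball at an interior point $q$. There $\nabla u=\nabla v$ and $\Hess u\geq\Hess v$, so $h[u](q)\geq h[v](q)$. Also $u(q)\leq u(p)+v(q)-v(p)\leq u(p)$. Applying the same argument to $-u$, we find $q,q'\in B(p,\delta)$ with
\begin{equation}\label{eq:barrier}
\begin{aligned}
u(q)&\leq u(p),& h[u](q)&\geq2-\mu_0,\\
u(q')&\geq u(p),& h[u](q')&\leq\mu_0-2 .
\end{aligned}
\end{equation}

Put $\theta_0=\arctan\mu_0$. Choose a smooth function $\theta\colon M\to[-\theta_0,\theta_0]$ with $\theta=\theta_0$ on $N_1(A)$, $\theta=-\theta_0$ outside $N_{19}(A)$, and $|\nabla\theta|\leq1/4$. It is obtained by smoothing a function of the distance from $A$ with slope at most $\pi/16$. Then $\mu=\tan\theta$ satisfies
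\begin{equation}\label{eq:mu}
|\mu|\leq\mu_0,\qquad|\nabla\mu|\leq\tfrac14(1+\mu^2).
\end{equation}
Set $\varepsilon=(1+\mu_0^2)^{-2}$. For $\tau\in(0,1]$ and $s\in[0,1]$, consider the equation
\begin{equation}\label{eq:pde}
h[u]=s\big(\mu-e^{-u/\varepsilon}\big)+\tau u\qquad\text{on }M .
\end{equation}

\smallskip\noindent\emph{Step 2: a priori estimates.}
Let $u$ solve \eqref{eq:pde}. At a negative minimum of $u$ we have $h\geq0$, hence $e^{-u/\varepsilon}\leq\mu_0$. At a positive maximum we have $h\leq0$, hence $\tau u\leq\mu_0+1$. So on all of $M$,
\begin{equation}\label{eq:C0}
-\varepsilon\log\mu_0\leq u\leq\frac{\mu_0+1}{\tau},\qquad h\leq2\mu_0+1 .
\end{equation}

For the gradient we use a maximum principle in the manner of Korevaar \cite{Kor}. The right side of \eqref{eq:pde} increases with $u$, and $Z(u)\geq0$. Thus $Z(h)\geq-|\nabla\mu|$. Let $C=\max|\Ric_\phi|+\max|\nabla\mu|$, and choose $K>0$ with $C+K(2\mu_0+1)\leq\frac34K^2$. At a minimum point of $\omega+Ku$ we have $\hat\nabla\omega=-K\hat\nabla u$, so \eqref{eq:height} and \eqref{eq:jacobi} give
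\[
0\leq\hat\Delta_\phi(\omega+Ku)\leq-K^2|Z|^2+C+K(2\mu_0+1).
\]
Hence $|Z|^2\leq3/4$, that is $W\leq2$, at this point. With the lower bound in \eqref{eq:C0}, we conclude that
\begin{equation}\label{eq:C1}
W\leq2\mu_0^{K\varepsilon}\,e^{Ku}\qquad\text{on }M .
\end{equation}
The constant $K$ is independent of $s$ and $\tau$.

Fix $\tau$. At $s=0$ the function $u=0$ is a solution. The linearization of \eqref{eq:pde} is elliptic with zeroth order coefficient at most $-\tau$, hence invertible. By \eqref{eq:C0} and \eqref{eq:C1}, solutions are bounded in $C^1$. They are then bounded in every $C^l$ by the De Giorgi--Nash and Schauder estimates \cite[Theorem 13.1 and Chapter 6]{GT}. The continuity method gives a smooth solution $u_\tau$ at $s=1$.

\smallskip\noindent\emph{Step 3: the limit $\tau\to0$.}
Let $p\in A$, and let $q'$ be as in \eqref{eq:barrier} for $u_\tau$. Then $\mu(q')=\mu_0$. If $u_\tau(q')\geq0$, the equation would give $h[u_\tau](q')\geq\mu_0-1$, contrary to \eqref{eq:barrier}. Thus $u_\tau(p)<0$. If instead $p\notin N_{20}(A)$, then $\mu(q)=-\mu_0$, so $2-\mu_0\leq-\mu_0+\tau u_\tau(q)$. Thus $u_\tau(p)\geq2/\tau$.

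By \eqref{eq:C0} and \eqref{eq:C1}, the functions $e^{-Ku_\tau}$ are uniformly bounded and uniformly Lipschitz. Along a sequence $\tau\to0$ they converge uniformly to a continuous function $w\geq0$. Let $\Omega=\{w>0\}$. The previous paragraph shows that $A\subset\Omega\subset N_{20}(A)$.

On each compact subset of $\Omega$, the functions $u_\tau$ in this sequence are uniformly bounded, and by \eqref{eq:C1} so are their gradients. By the interior estimates they converge smoothly to $u=-K^{-1}\log w$, and
\[
h[u]=\mu-E\quad\text{on }\Omega,\qquad\text{where }E=e^{-u/\varepsilon}.
\]
The sublevel sets $\{u\leq c\}=\{w\geq e^{-Kc}\}$ are compact, and $u$ is $1$-Lipschitz for $\hat g=g+du^2$. Therefore $\hat g$ is complete.

\smallskip\noindent\emph{Step 4: the curvature.}
Set $\hat\phi=\phi+\omega$. By \eqref{eq:SY} it suffices to prove that $h^2+2Z(h)\geq-1$. Since $Z(u)=W|Z|^2\geq|Z|^2$,
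\[
h^2+2Z(h)\geq(\mu-E)^2-2|\nabla\mu||Z|+\frac{2E}{\varepsilon}|Z|^2 .
\]
Where $E\leq1/2$, we have $(\mu-E)^2\geq\mu^2/2-1/4$, and \eqref{eq:mu} shows that the right side is at least $-3/4$. Where $E\geq1/2$, the sum of the last two terms is at least $-\varepsilon|\nabla\mu|^2\geq-1$.
\end{proof}

\subsection{The local width estimate}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $d_n=w_n+1$, and assume that $A\neq\emptyset$. Choose a compact smooth domain in $N_{21}(A)$ whose interior contains $\overline{N_{20}(A)}$. On each of its components, take a positive first Dirichlet eigenfunction $v$ of $-4\Delta+k$. The eigenvalue is at least $2$, so $\phi=2\log v$ satisfies $k(g,\phi)\geq2$.

Let $(\Omega,\hat g,\hat\phi)$ be given by Proposition \ref{prop:complete}, and keep only the finitely many components of $\Omega$ that meet $A$. By \eqref{eq:form}, Theorem \ref{thm:width} applies to each of them. Taking the disjoint union of the targets, we get a continuous map $f\colon\Omega\to Y$ with $\dim Y\leq n-2$. Since $\hat g\geq g$, its fibers have diameter at most $w_n$ in the original manifold.

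Let $A'\subset\Omega$ be a compact neighborhood of $A$. Its image lies in a finite subcomplex $Y'$. By compactness, every point of $Y'$ has a neighborhood whose preimage in $A'$ has diameter less than $d_n$. Subdivide $Y'$ until the open star of each vertex lies in such a neighborhood. The preimages of these stars in the interior of $A'$ form the required cover.
\end{proof}

\section{Decay of scalar curvature on uniformly contractible manifolds}\label{sec:decay}

In this section we prove Theorems \ref{thm:main} and \ref{thm:net}. Only the following homological consequence of uniform contractibility is used. All chains are singular chains with coefficients in $\Z/2$.

\begin{definition}
A Riemannian $n$-manifold $X$ is \emph{$\fR$-acyclic} if the map
\[
H_q(B(x,t))\longrightarrow H_q(B(x,\fR(t)))
\]
is zero for all $x\in X$, $t>0$ and $2\leq q\leq n-1$.
\end{definition}

\subsection{Covers of small multiplicity}

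\begin{proposition}\label{prop:lebesgue}
Let $X$ be a complete $\fR$-acyclic $n$-manifold, $n\geq3$. Let $x_0\in X$ and $d,R>0$, and put $\rho=\rho_{n-2}(d)$. Suppose that a finite family of open sets $U_i$ covers the closed ball $\bar B(x_0,R+\rho)$, has multiplicity at most $n-1$, and satisfies $\diam(U_i\cap U_j)<d$ for $i\neq j$. Then
\[
\bar B(x_0,R)\subset N_{\rho-d}(U_i)\qquad\text{for some }i .
\]
\end{proposition}

\begin{proof}
Write $D=\bar B(x_0,R+\rho)$ and $t_j=\rho_j(d)-d$, so that $t_0=0$ and $t_{j+1}=\fR(t_j+d)$. For a nonempty set $I$ of indices, let $U_I=\bigcap_{i\in I}U_i$. We abbreviate $I\cup\{j\}$ to $Ij$.

\smallskip\noindent\emph{Step 1: cutting the fundamental cycle.}
By \cite[Lemma 3.27]{Hat} and excision, there is an $n$-chain $z$ in $\bigcup U_i$, with $\partial z$ supported outside $D$, that generates $H_n(X,X\setminus\{x\})$ for every $x\in D$. Choose $\delta>0$ and a label $\ell(x)$ for each $x\in X$ so that $B(x,\delta)\subset U_{\ell(x)}$ whenever $x$ is in the support of $z$. After subdivision, the simplices of $z$ have diameter less than $\delta$. Each of them then lies in $U_{\ell(v)}$ for each of its vertices $v$.

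Let $\alpha_I$ be the cochain of degree $|I|-1$ that equals $1$ exactly on the simplices whose set of vertex labels is $I$. A simplex of dimension $|I|$ has one such face if its label set is $Ij$ with $j\notin I$. It has two if its label set is $I$, and none otherwise. So the coboundary of $\alpha_I$ is $\sum_{j\notin I}\alpha_{Ij}$. Also $\sum_i\alpha_i=1$.

The cap product $c_I=z\frown\alpha_I$ is a chain of dimension $n+1-|I|$ supported in $U_I$. In particular $c_I=0$ when $|I|\geq n$. Moreover,
\begin{equation}\label{eq:cut}
\sum_ic_i=z,\qquad\partial c_I=\partial z\frown\alpha_I+\sum_{j\notin I}c_{Ij},
\end{equation}
and $\partial z\frown\alpha_I$ is supported in $U_I\setminus D$.

\smallskip\noindent\emph{Step 2: filling.}
Call $I$ \emph{inner} if $|I|\geq2$ and $U_I\subset D$. Every set containing an inner set is inner. If $|I|\geq2$ and $U_I\neq\emptyset$, choose $x_I\in U_I$, with $x_I\notin D$ when $I$ is not inner.

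We define chains $b_I$, $|I|\geq2$, by downward induction on $|I|$. For every nonempty $I$ we write
\[
y_I=c_I+\sum_{j\notin I}b_{Ij}.
\]
We set $b_I=0$ if $U_I=\emptyset$ or if $I$ is not inner. In the remaining case $q=n+1-|I|$ lies between $2$ and $n-1$, and we require that $b_I$ be a $(q+1)$-chain in $B(x_I,t_{q-1})$ with $\partial b_I=y_I$. Note that $\partial b_I=y_I$ holds trivially if $U_I=\emptyset$.

Suppose that $|I|\geq2$, that $U_I\neq\emptyset$, and that all larger sets have been treated. Since $\diam U_I<d$, the chain $c_I$ and the points $x_{Ij}$ lie in $B(x_I,d)$. Hence
\begin{equation}\label{eq:support}
y_I\text{ is supported in }B(x_I,t_{q-2}+d).
\end{equation}
If $I$ is inner, then \eqref{eq:cut} gives
\[
\partial y_I=\sum_{j\notin I}(c_{Ij}+y_{Ij})=\sum_{j\notin I}\ \sum_{l\notin Ij}b_{Ijl}=0,
\]
because each term occurs twice. By $\fR$-acyclicity, $y_I$ bounds a chain $b_I$ in $B(x_I,t_{q-1})$. This completes the induction.

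\smallskip\noindent\emph{Step 3: local degrees.}
Consider the $n$-chains $y_i$. Cancellation in pairs gives $\sum_iy_i=z$ and $\sum_{j\neq i}y_{ij}=\sum_{j\neq i}c_{ij}$. Therefore
\[
\partial y_i=\partial z\frown\alpha_i+\sum_{j\neq i}(y_{ij}+\partial b_{ij})
=\partial z\frown\alpha_i+\sum_{\substack{j\neq i\\ \{i,j\}\text{ not inner}}}y_{ij}.
\]
By \eqref{eq:support} and the choice of $x_{ij}$, this chain is supported outside $\bar B(x_0,R)$. Thus $y_i$ has a class in $H_n(X,X\setminus\{x\})=\Z/2$ for each $x\in\bar B(x_0,R)$. This class is locally constant in $x$, hence constant, since the ball is connected. The sum of these classes over $i$ is nonzero. So some $y_i$ has nonzero class at every point of the ball, and its support must contain the ball. By construction, this support lies in $N_{t_{n-2}}(U_i)$.
\end{proof}

\subsection{Decay and connected nets}

The maximal $r$-connected subsets of a set $L\subset X$ are its \emph{$r$-components}. Distinct $r$-components are at distance at least $r$. So if $X$ is complete, only finitely many of them meet a given bounded set.

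\begin{theorem}\label{thm:general}
Let $n\geq3$ and $C_n=8(d_n+21)^2$. Let $X$ be a complete noncompact $\fR$-acyclic $n$-manifold, let $r>0$, and let $L\subset X$ be a closed set such that $-4\Delta+k\geq C_n/r^2$ on $X\setminus L$. Then some $r$-component of $L$ is a $\rho_{n-2}(r)$-net of $X$.
\end{theorem}

\begin{proof}
Write $d=d_n$. After rescaling the metric and $\fR$, we may assume that $r=2(d+21)$, so that $C_n/r^2=2$. Let $L_\alpha$ be the $r$-components of $L$, and put $\rho=\rho_{n-2}(d)$. Fix $x_0\in X$ and $R>2\rho$. Theorem \ref{thm:local} applies to the compact set
\[
A=\bar B(x_0,R+\rho)\setminus N_{21}(L).
\]
It gives a finite open cover $\mathcal U$ of $A$ with diameters less than $d$ and multiplicity at most $n-1$.

Let $V_\alpha$ be the union of $N_{21}(L_\alpha)$ with the members of $\mathcal U$ that meet it. Then $V_\alpha\subset N_{r/2}(L_\alpha)$, so the sets $V_\alpha$ are pairwise disjoint. Form a new family from the $V_\alpha$ that meet $\bar B(x_0,R+\rho)$ and the members of $\mathcal U$ that miss $N_{21}(L)$. It is a finite open cover of this ball, and any two of its members intersect in a set of diameter less than $d$. A point of $N_{21}(L)$ lies in at most one member. At any other point, the multiplicity is at most that of $\mathcal U$.

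By Proposition \ref{prop:lebesgue}, $\bar B(x_0,R)$ lies in the $(\rho-d)$-neighborhood of one member. Since $X$ is complete and noncompact, this ball has diameter at least $R>2\rho$. So the member is one of the $V_\alpha$. As $\rho-d=\fR(\rho_{n-3}(d))\leq\rho_{n-2}(r)-r$, we obtain
\[
\bar B(x_0,R)\subset N_{\rho_{n-2}(r)}(L_\alpha).
\]
This $L_\alpha$ meets $B(x_0,\rho_{n-2}(r))$, and only finitely many $r$-components do so. Hence one of them works for arbitrarily large $R$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:net}]
A uniformly contractible manifold is $\fR$-acyclic. It is also noncompact, because $H_n(X)=0$. Theorem \ref{thm:general} with $L=\{k\leq C_n/r^2\}$ gives Theorem \ref{thm:net}. In particular, $L$ meets every ball of radius $\rho_{n-2}(r)$, which gives Theorem \ref{thm:main}.
\end{proof}

The complement of a ball of radius $\rho$ is not a $\rho$-net. Taking such a complement for $L$, we obtain a spectral form of Theorem \ref{thm:main}.

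\begin{corollary}
On a complete noncompact $\fR$-acyclic $n$-manifold, $n\geq3$, the first Dirichlet eigenvalue of $-4\Delta+k$ on any ball of radius $\rho_{n-2}(r)$ is less than $C_n/r^2$.
\end{corollary}

\section{Optimality of the decay rate}\label{sec:examples}

In this section we prove Theorem \ref{thm:sharp} and Corollary \ref{cor:regular}. The example is a slowly opening tube in $\R^{n+1}$. Its cross-section is the boundary of a rounded box with sides comparable to $a_0,a_0,a_0,a_1,\dots,a_{n-3}$. Roughly, $a_{j+1}=\fR(a_j)$, and the distance to the tip of the tube is $\fR(a_{n-3})$. Convex bodies with widely separated sides are standard test cases for width inequalities, cf.\ \cite{Gro88}. For $n=3$, the tube resembles the warped product in \cite{WXY}.

The letters $C$ and $c$ denote positive constants that depend only on $n$.

\subsection{Construction of the hypersurface}

Fix a smooth non-decreasing function $\beta$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Fix also a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi(1)=1$. Let $\varepsilon\in(0,1)$ be a small number, to be chosen depending only on $n$, and put
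\[
S(s)=\fR(s)+s/\varepsilon .
\]
Then $\rho_j(r)\leq S^j(r)$. For $0\leq j\leq n-3$ and integers $l\geq0$, define
\[
T_{j,l}=S^{n-2-j}(2^l),\qquad
a_j(t)=1+\sum_{l\geq0}2^l\beta\big(\varepsilon2^{-l}(t-T_{j,l})\big),
\]
and write $a=a_0$.

\begin{lemma}\label{lem:sides}
The functions $a_j$ are smooth and equal $1$ for $t\leq1$. Moreover:
\begin{enumerate}[$(1)$]
\item $1\leq a_0\leq\dots\leq a_{n-3}$, $\ 0\leq a_j'\leq C\varepsilon$, and $|a_j''|\leq C\varepsilon/a$;
\item $a_{j+1}\leq2S(2a_j)$ for $j<n-3$, and $t\leq S(2a_{n-3}(t))$;
\item if $r\geq1$ and $t\leq S^{n-2}(r)$, then $a(t)\leq2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $S$ expands distances by a factor of at least $1/\varepsilon$, so $T_{j,l+1}-T_{j,l}\geq2^l/\varepsilon$. Hence only the $l$-th summand varies on $[T_{j,l},T_{j,l+1}]$, and $a_j(T_{j,l})=2^l$. On this interval, $a_j'\leq C\varepsilon$ and $|a_j''|\leq C\varepsilon^22^{-l}\leq C\varepsilon/a_j$. Since $T_{j+1,l}\leq T_{j,l}$, we have $a_j\leq a_{j+1}$. This proves (1).

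For (2), choose $l$ with $a_j(t)<2^l\leq2a_j(t)$, so that $t<T_{j,l}$. If $j=n-3$, this gives the second assertion. Otherwise choose $l'$ with $S(2^l)\leq2^{l'}<2S(2^l)$. Then $t<T_{j,l}\leq T_{j+1,l'}$, so $a_{j+1}(t)\leq2^{l'}\leq2S(2a_j(t))$.

For (3), choose $l$ with $r\leq2^l<2r$. Then $t\leq T_{0,l}$, so $a(t)\leq2^l$.
\end{proof}

Use coordinates $(z,y,t)$ on $\R^3\times\R^{n-3}\times\R$. Define
\[
\Psi(z,y,t)=\frac{|z|^2}{a(t)^2}+\sum_{j=1}^{n-3}\chi\Big(\frac{|y_j|-a_j(t)}{a(t)}\Big)+\chi(-t),
\qquad X=\{\Psi=1\},
\]
and let $x_0=(0,0,-1)\in X$.

We shall use a second description of $X$. Put
\[
\xi(z,y,t)=\big(z,\eta,\min\{t,0\}\big),\qquad\eta_j=\sgn(y_j)\max\{|y_j|-a_j(t),0\}.
\]
This map is $C$-Lipschitz. Let $\|\cdot\|$ be the norm on $\R^{n+1}$ with unit ball
\[
\Big\{|z|^2+\sum_j\chi(|y_j|)+\chi(|t|)\leq1\Big\}.
\]
It is comparable to the Euclidean norm. It is non-decreasing in each of $|z|$, $|y_j|$ and $|t|$, and it is at least as large as each of them. Since $a=1$ for $t\leq0$, we have $X=\{\|\xi\|=a\}$.

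\subsection{Curvature}

\begin{lemma}\label{lem:curv}
If $\varepsilon$ is small enough, then $X$ is a complete smooth hypersurface diffeomorphic to $\R^n$, with $|\II|\leq C/a$ and $k\geq c/a^2$.
\end{lemma}

\begin{proof}
Fix $p\in X$. Let $\bar\Psi$ be the function obtained from $\Psi$ by freezing all the $a_j$, including $a$, at their values at $p$. It is convex. At $p$ we have $|z|\leq a$, every argument of $\chi$ is at most $1$, and the terms with negative argument vanish nearby. So Lemma \ref{lem:sides}(1) gives, at $p$,
\[
|\nabla^i\bar\Psi|\leq\frac C{a^i},\qquad|\nabla^i(\Psi-\bar\Psi)|\leq\frac{C\varepsilon}{a^i}\qquad(i=1,2).
\]
Moreover $\bar\Psi(p)=1$, $\bar\Psi(p-\xi(p))=0$ and $|\xi(p)|\leq Ca$. Convexity then gives $|\nabla\bar\Psi(p)|\geq c/a$. For small $\varepsilon$, it follows that $c/a\leq|\nabla\Psi|\leq C/a$ on $X$. Thus $X$ is smooth. It is complete because it is closed in $\R^{n+1}$.

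The second fundamental form is the restriction of $\Hess\Psi/|\nabla\Psi|$ to $TX$. So all principal curvatures $\kappa_i$ lie in $[-C\varepsilon/a,\,C/a]$. The space $T_pX\cap(\R^3\times\{0\})$ has dimension at least two, and $\Hess\Psi$ is $2/a^2$ times the metric on it. By the min-max principle, two principal curvatures are at least $c/a$. Hence
\[
k=2\sum_{i<j}\kappa_i\kappa_j\geq\frac{c-C\varepsilon}{a^2},
\]
which gives the required bound for small $\varepsilon$.

The function $\Psi$ is convex and proper on $\{t\leq0\}$ and vanishes at the origin. So radial projection identifies $X\cap\{t\leq0\}$ with a closed hemisphere. In the same way, radial projection in each slice identifies $X\cap\{t\geq0\}$ with $S^{n-1}\times[0,\infty)$. Thus $X$ is diffeomorphic to $\R^n$.
\end{proof}

We now fix $\varepsilon$ so that Lemma \ref{lem:curv} holds and all the $a_j$ are $1$-Lipschitz. In particular $S\leq C\fR$.

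\subsection{The contractibility radius}

Let $O=\{\|\xi\|\geq a/2\}\subset\R^{n+1}$, and for $p\in O$ define
\[
P(p)=p-\xi(p)+\frac{a(p)}{\|\xi(p)\|}\,\xi(p).
\]
For $\lambda>0$, replacing $p$ by $p-\xi(p)+\lambda\xi(p)$ leaves all the $a_j$ unchanged and multiplies $\xi$ by $\lambda$. So $P$ is a retraction of $O$ onto $X$. Since $\xi$ and $a$ are $C$-Lipschitz and $a/\|\xi\|\leq2$ on $O$, the map $P$ multiplies lengths of paths by at most $C$. There is also a constant $c_0\in(0,1/2)$ such that $O$ contains the Euclidean ball of radius $c_0a(p)$ about each $p\in X$.

\begin{lemma}\label{lem:contract}
Every intrinsic ball $B(p,s)$ of $X$ is contractible in $B(p,C\fR(Cs))$.
\end{lemma}

\begin{proof}
It suffices to contract $B(p,s)$ in $O$ along paths of length at most $CS(Cs)$, and then to apply $P$. Let $B^e\supset B(p,s)$ be the Euclidean ball of radius $s$ about $p$. Unless another point is indicated, $t$ and $a_j$ are evaluated at $p$.

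\emph{Case 1: $s\leq c_0a$.} Then $B^e\subset O$, and we contract linearly.

\emph{Case 2: $s>c_0a$, and $s\leq a_j/2$ for some $1\leq j\leq n-3$.} Take the least such $j$. Then $a_{j-1}\leq s/c_0$, so $a_j\leq2S(2s/c_0)$ by Lemma \ref{lem:sides}(2). By symmetry, we may assume that $y_j(p)\geq0$. Every $q\in B^e$ satisfies
\[
y_j(q)>-a_j/2,\qquad a_j/2\leq a_j(q)\leq3a_j/2 .
\]
So increasing $y_j$ from such a point does not decrease $|\eta_j|$, and it changes neither $a$ nor the other components of $\xi$. We may therefore translate $B(p,s)$ within $O$ through the distance $4a_j$ in the positive $y_j$-direction. At each point $q$ of the translate of $B^e$ we have $\eta_j(q)\geq2a_j\geq a(q)$. So this translate lies in $O$, and we contract linearly in it. The paths have length at most $5a_j$.

\emph{Case 3: neither of the above.} Then $1\leq a_{n-3}\leq s/c_0$, so $-1\leq t\leq S(2s/c_0)$. Decreasing the last coordinate does not decrease $\|\xi\|$ and does not increase $a$. We may therefore translate $B(p,s)$ within $O$ through the distance $t+s+1$ in the negative $t$-direction. On the translate of $B^e$ the last coordinate is at most $-1$, so this translate lies in $O$, and we contract linearly in it. The paths have length at most $t+2s+1\leq CS(Cs)$.
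\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Part (a) is Lemma \ref{lem:contract}. For $r\geq1$, we have $t\leq S^{n-2}(r)$ on $B(x_0,\rho_{n-2}(r))$. Hence $a\leq2r$ there, and (c) follows from Lemma \ref{lem:curv}.

We turn to (b). The bound $|\II|\leq C$ bounds the sectional curvature. It also shows that geodesics of $X$ have curvature at most $C$ in $\R^{n+1}$, so geodesic loops have length at least $c$. Klingenberg's lemma then bounds the injectivity radius from below.

The space $\R^{n+1}$ has asymptotic dimension $n+1$ with linear diameter control. So it remains to show that $d_X(p,q)\leq Cs$ for $p,q\in X$, where $s=|p-q|$. It suffices to find a path of length at most $Cs$ in $O$. If $s<c_0a(p)$, use the segment from $p$ to $q$. Otherwise $a\leq b:=(1+1/c_0)s$ on this segment. Starting from each of $p$ and $q$, move $z$ radially outward, in any direction if $z=0$, until $|z|=b$. Join the two resulting points by moving $z$ along a great circle and $(y,t)$ linearly. This path lies in $O$ and has length at most $Cs$.
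\end{proof}

\subsection{Regular radius functions}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Since $\fR(t)/t$ is non-decreasing and at least $1$, the function $\fR(t)-t$ is non-decreasing. Hence $\fR^j(t)+r\leq\fR^j(t+r)$, and induction gives $\rho_j(r)\leq\fR^j((j+1)r)$. The upper bound follows from Theorem \ref{thm:main} applied with $r/(n-1)$.

For the lower bound, let $\Lambda$ be as in Theorem \ref{thm:sharp}. Suppose first that $\fR(t_0)\geq\Lambda^2t_0$ for some $t_0$. Put
\[
\fR_1(t)=\max\{t,\Lambda^{-1}\fR(t/\Lambda)\},\qquad\ell=\Lambda t_0.
\]
Apply Theorem \ref{thm:sharp} to the function $\fR_1(\ell t)/\ell$, and multiply distances by $\ell$. The resulting metric has injectivity radius at least $t_0$, so balls of radius at most $t_0$ are contractible. It also has contractibility radius $\Lambda\fR_1(\Lambda t)$, which equals $\fR(t)$ for $t\geq t_0$. Thus it has contractibility radius $\fR$. Furthermore, $k\geq1/(\Lambda r^2)$ on $B(x_0,\fR_1^{n-2}(r))$ for $r\geq\ell$. Since $\lambda\fR(t)\geq\fR(\lambda t)$ for $0<\lambda\leq1$, we have
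\[
\fR_1^{n-2}(r)\geq\fR^{n-2}\big(\Lambda^{-2(n-2)}r\big),
\]
and the lower bound follows.

In the remaining case, $\fR^{n-2}(r)\leq\Lambda^{2(n-2)}r$ for all $r$. It is then enough to find a metric in which every ball is contractible and $k\geq c/(1+d(x_0,\cdot)^2)$. Take
\[
dt^2+f(t)^2g_{S^{n-1}},\qquad f(t)=\gamma t+(1-\gamma)\tanh t,\qquad\gamma=(3/4)^{1/(n-1)} .
\]
Its sectional curvature is nonnegative, its asymptotic volume ratio is $3/4$, and
\[
k\geq\frac{1-f'^2}{f^2}\geq(1-\gamma)\frac{\tanh^2t}{t^2}.
\]
We finish with a standard argument. Suppose that $q\neq p$ is a critical point of $d(p,\cdot)$ in the sense of Grove--Shiohama \cite{GS}. By Toponogov's theorem, every ray from $p$ makes an angle of at least $\pi/2$ with a fixed minimal geodesic from $p$ to $q$. The directions of rays then lie in a hemisphere, and volume comparison bounds the asymptotic volume ratio by $1/2$. This is a contradiction. So there are no such critical points, and every ball is contractible.
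\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).

\bibitem{Eic} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. 83 (2009).

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Gro83} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983).

\bibitem{Gro88} M. Gromov, \emph{Width and related invariants of Riemannian manifolds}, Ast\'erisque 163--164 (1988).

\bibitem{Gro18} M. Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. 28 (2018).

\bibitem{Gro19} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{Gro20} M. Gromov, \emph{No metrics with positive scalar curvatures on aspherical 5-manifolds}, arXiv:2009.05332.

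\bibitem{GS} K. Grove and K. Shiohama, \emph{A generalized sphere theorem}, Ann. of Math. 106 (1977).

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Kor} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45, Part 2 (1986).

\bibitem{OAI1} OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{OAI2} OpenAI, \emph{Spectral scalar curvature and uniform Urysohn width}, preprint, October 5, 2026, \texttt{github.com/openai/math}.

\bibitem{OAI3} OpenAI, \emph{Spectral scalar curvature and Urysohn width in dimension three}, preprint, October 5, 2026, \texttt{github.com/openai/math}.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981).

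\bibitem{WXY} J. Wang, Z. Xie and G. Yu, \emph{Decay of scalar curvature on uniformly contractible manifolds with finite asymptotic dimension}, Comm. Pure Appl. Math. 77 (2024). Numbering follows arXiv:2101.11584.

\bibitem{WXYZ} J. Wang, Z. Xie, G. Yu and B. Zhu, \emph{Filling radius, quantitative $K$-theory and positive scalar curvature}, arXiv:2311.15347.

\bibitem{Yu98} G. Yu, \emph{The Novikov conjecture for groups with finite asymptotic dimension}, Ann. of Math. 147 (1998).

\bibitem{Yu00} G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. 139 (2000).

\bibitem{Zei} R. Zeidler, \emph{Band width estimates via the Dirac operator}, J. Differential Geom. 122 (2022).

\end{thebibliography}

\end{document}
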